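\documentclass[a4paper,oneside,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\heading}[1]{\par\medskip\noindent\textbf{#1.}\ }

\title{Recoloring Unit Interval Graphs with Optimal Recourse Budget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a unit interval graph that grows by one interval at a time and has to stay properly colored with $k$ colors. Old intervals may be recolored, and the number of recolorings per insertion is the recourse budget. The best amortized budget known for $n$ insertions was $\Oh(k^7\log n)$, due to Bosek and Zych-Pawlewicz. We give a deterministic algorithm with amortized budget $\Oh(\log(2+n/k))$, where the hidden constant is absolute. We prove a matching lower bound for all $k\geq2$ and $n\geq8k$, which holds for randomized algorithms too.

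We also determine the price of not knowing $k$. If the coloring has to be optimal after every insertion and the final chromatic number is $k\geq2$, then the best amortized budget is $\Theta(k\log(n/k^2))$ for all $n\geq32k^2$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{proper $k$-coloring} of a graph gives each vertex one of $k$ colors so that adjacent vertices get different colors. For interval graphs this amounts to assigning jobs with fixed start and end times to $k$ machines, and a single sweep finds an optimal solution. If the intervals arrive one by one and the colors are final, the optimum is out of reach. A $k$-colorable interval graph may then require $3k-2$ colors~\cite{KT}, and about $3k/2$ colors may be required even if all intervals have unit length~\cite{EL}. One way around this is to let the algorithm change earlier colors and to count the changes. Their number per insertion is the \emph{recourse budget}. We ask for the smallest amortized budget that makes additional colors unnecessary.

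This question was studied by Bosek, Disser, Feldmann, Pawlewicz and Zych-Pawlewicz~\cite{SWAT}. They maintain a $k$-coloring of an arbitrary interval graph with amortized budget $\Oh(k\cdot k!\sqrt n)$. For unit intervals they show that a budget of $\Oh(k^2)$ suffices with one spare color, and that without it $\Omega(\log n)$ is needed already for constant $k$. Bosek and Zych-Pawlewicz~\cite{BZ} lowered the upper bound for unit intervals to $\Oh(k^7\log n)$ when $k$ is given in advance, and to $\Oh(k^8\log n)$ when it is not. They also showed that deletions force a linear budget. We know of no later improvement.

Our main result is that the polynomial factor in $k$ can be removed entirely. We maintain a $k$-coloring with amortized budget $\Oh(\log(2+n/k))$ (Theorem~\ref{thm:main}), and this is optimal for all $k\geq2$ and $n\geq8k$ (Theorem~\ref{thm:lower}). The assumption that $k$ is given cannot be dropped. Without it the optimal budget is $\Theta(k\log(n/k^2))$ for $k\geq2$ and $n\geq32k^2$ (Theorems~\ref{thm:unknown} and~\ref{thm:lowerunknown}). Both algorithms are deterministic and do not need to know $n$. Both lower bounds hold for randomized algorithms against an oblivious adversary. We count recolorings only. Unlike the algorithm of~\cite{BZ}, ours contains an exhaustive search, and we make no claim about its running time.

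From~\cite{BZ} we take the plan of confining a recoloring between the new interval and a nearby region with enough unused room, and of amortizing as such regions disappear. The difference is that we do not recolor everything in between. We keep track of the periods in which colors are idle, and show that an insertion has to change only a constant number of them, amortized. Each change is then absorbed by recoloring a constant number of color classes. We start from nested idle periods, as used by Gavruskin, Khoussainov, Kokho and Liu~\cite{GKKL}. Their updates take time that grows with the depth of the nesting, and we avoid such a dependence by maintaining a weaker property. Our use of local rebuilding in a binary tree is in the spirit of list labeling~\cite{IKR}, and our lower bounds extend the merging argument of~\cite{SWAT}.

The algorithm rests on two auxiliary problems, which are stated at the end of Section~\ref{sec:prelim}. Section~\ref{sec:completion} solves the \textsc{Tiling Completion} problem and Section~\ref{sec:game} analyzes the \textsc{Cell} game. Section~\ref{sec:main} combines them into the recoloring algorithm, and Section~\ref{sec:lower} contains the lower bounds.

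\section{Preliminaries}\label{sec:prelim}

Unless written otherwise, intervals are nonempty and of the form $[a,b)$, and $|V|$ is the length of an interval $V$. Equal members of a multiset are treated as distinct objects. An \emph{instance} is a finite multiset of unit intervals. It is $k$-colorable if and only if no point lies in more than $k$ of them. The \emph{slack} $\sigma(x)$ is $k$ minus the number of intervals of the instance that contain $x$.

A \emph{cell} is an interval $[z,z+1)$ with $z$ an integer. Every unit interval contains exactly one integer. The \emph{capacity} of an integer $z$ is
\[
\capa(z)=\max_{W}\ \min_{x\in W}\sigma(x),
\]
where $W$ ranges over all unit intervals containing $z$. Capacities lie between $0$ and $k$, and insertions never increase them.

\begin{observation}\label{obs:cap}
One insertion lowers at most three capacities, each by at most one. At most $2\capa(z)$ further intervals containing $z$ can be inserted if the instance is to remain $k$-colorable.
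\end{observation}

\begin{proof}
A unit interval containing $z$ can only meet unit intervals that contain $z-1$, $z$ or $z+1$, which gives the first statement. Suppose that $m$ intervals containing $z$ can be inserted. Sort them and let $W$ be the one in position $\lceil m/2\rceil$. A point $x\leq z$ of $W$ lies in $W$ and all the preceding intervals, and a point $x\geq z$ of $W$ lies in $W$ and all the following ones. So the present slack is at least $m/2$ throughout $W$.
\end{proof}

For a finite multiset $F$ of intervals let $\varphi_F=\sum_{S\in F}\one_S$. We call such a function a \emph{profile}, and $F$ a \emph{decomposition} of it. For a step function $g$ let $\Delta g(x)=g(x)-g(x^-)$ be its jump at $x$, and let $\norm g=\sum_x|\Delta g(x)|$. The \emph{nested decomposition} $L(\varphi)$ of a profile $\varphi$ consists of the connected components of the sets $\{\varphi\geq\ell\}$ for $\ell=1,2,\ldots$. It has $\norm\varphi/2$ members.

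A \emph{tiling} is a locally finite multiset of intervals of length at most $1$, called \emph{pieces}, that covers every real point exactly $k$ times. By a \emph{coloring} of a tiling we mean a proper $k$-coloring, so each color class partitions the line. Every tiling has a coloring: as many pieces begin at each point as end there, so a coloring of the $k$ pieces containing $0$ extends in both directions. Suppose that each of two colors $\alpha,\beta$ has a piece beginning at $y$. Then exchanging $\alpha$ and $\beta$ on all pieces that begin at $y$ or later gives a coloring again. We call this a \emph{swap} at $y$.

We can now state the problems that we consider.

\heading{\textsc{Tiling Completion} problem}
Some pieces of a colored tiling are replaced by other pieces with the same profile. We may also cut certain designated pieces. How many unit pieces have to change color?

\heading{\textsc{Cell} game}
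The game starts with a profile $\varphi$ that vanishes outside $[0,1)$, and with $F=L(\varphi)$. In each round the adversary makes a \emph{request} $Q$, which is a prefix $[0,b)$ or a suffix $[a,1)$ with $\one_Q\leq\varphi$. The profile becomes $\varphi-\one_Q$. The player replaces $F$ by a decomposition $F'$ of the new profile and pays $|F\sd F'|$. How much does the player have to pay in total?

\heading{\textsc{Incremental Unit Interval Recoloring} problem}
The algorithm is given $k$, and then receives the $n$ intervals of a $k$-colorable instance one at a time. After each insertion it outputs a proper $k$-coloring. Each change of the color of an interval between two consecutive outputs is one \emph{recoloring}. In the variant with \emph{unknown $k$} no parameter is given, each output must use the minimum possible number of colors, and $k$ denotes the final chromatic number.

\section{Tiling Completion problem}\label{sec:completion}

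We show that a supply of $\Oh(k)$ designated pieces is enough to keep the effect of a replacement local. Moreover, a small replacement disturbs only a few color classes.

\begin{lemma}\label{lem:completion}
Let $c$ be a coloring of a tiling $\T$. Let $\T'$ be a tiling obtained from $\T$ by replacing a finite multiset $P$ of pieces with a multiset $P'$ of the same profile, and put $p=\min(|P|,k)$. Let $V$ be an interval with integer endpoints that contains the pieces of $P$ and at least $5k$ designated unit pieces of $\T'$. Then, after cutting at most $3p$ designated pieces in two, $\T'$ has a coloring that differs from $c$ on at most $5p|V|$ of the unit pieces common to both tilings.
\end{lemma}

\begin{proof}
\emph{Step 1.} We color $\T'$ using at most $|P|$ swaps. First we find a common refinement of $P$ and $P'$. Take a piece of $P$ and a piece of $P'$ that begin at the leftmost point of the common support. If they differ, cut the longer one at the end of the shorter one. Set the two equal pieces aside and repeat. The number of pieces left on the side of $P$ never grows, and it drops whenever a piece on the side of $P'$ is cut. So $P'$ is cut at most $|P|$ times.

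Perform the cuts of $P$ in $\T$, letting both parts keep their color. Then undo the cuts of $P'$ one by one. To undo a cut at $y$, swap at $y$ the colors of the two parts if they differ, and glue the parts together. This gives a coloring of $\T'$. On the pieces to the right of $V$ it equals $\pi\circ c$, where the permutation $\pi$ is a product of at most $|P|$ transpositions.

\emph{Step 2.} Write $\pi^{-1}$ as a product of $t\leq\min(|P|,k-1)$ transpositions. We realize them one after another, each with at most three designated pieces that have not been used before. Let $(\alpha\,\beta)$ be the next transposition. At least $2k+1$ designated pieces are unused, so three of them have the same color $\gamma$. They are disjoint, and we call them $U_1,U_2,U_3$ from left to right.

Pieces have length at most $1$. Hence, if $U_i=[x,x+1)$, then every color has a piece beginning at some $y\in(x,x+1]$. After cutting $U_i$ at $y$, if necessary, we can swap that color with the color of $U_i$ at $y$. We call this a swap in $U_i$.

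If $\gamma\in\{\alpha,\beta\}$, we swap $\alpha$ and $\beta$ in $U_1$. Otherwise we swap $\gamma$ and $\alpha$ in $U_1$. Now $U_2$ has color $\alpha$, and we swap $\alpha$ and $\beta$ in $U_2$. Now $U_3$ has color $\beta$, and we swap $\beta$ and $\gamma$ in $U_3$. To the right of $V$ the three swaps together exchange $\alpha$ with $\beta$ and fix $\gamma$.

After both steps, only pieces that begin in $V$ can have a new color, and only if their old color took part in a swap. There are at most $\min(k,2|P|+3t)\leq5p$ such colors, and at most $|V|$ unit pieces of one color begin in $V$.
\end{proof}

\section{The Cell Game}\label{sec:game}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:game}
The player has a strategy in the \textsc{Cell} game that pays $\Oh(m)$ for the first $m$ requests, for every $m$. The constant does not depend on the initial profile.
\end{theorem}

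In a nested decomposition, a profile with few jumps can be covered by few members. We isolate a version of this property that is cheap to restore. For a finite set $\G$ of profiles let
\[
\norm\G=\sum_x\max_{g\in\G}|\Delta g(x)|,
\]
with $\norm\emptyset=0$. Note that $\norm{\G\cup\G'}\leq\norm\G+\norm{\G'}$. A finite multiset $F$ of intervals is \emph{$C$-good} if every profile $g\leq\varphi_F$ can be assigned a multiset $D(g)\subseteq F$ with $g\leq\varphi_{D(g)}$, in such a way that
\[
\Bigl|\bigcup_{g\in\G}D(g)\Bigr|\leq C\norm\G\qquad\text{for every finite set $\G$ of such profiles.}
\]

\begin{observation}\label{obs:good}
\textup{(a)} Every submultiset of a nested decomposition is $\frac12$-good.

\textup{(b)} If all endpoints in $F_1$ are smaller than all endpoints in $F_2$, then $F_1\cup F_2$ is $C$-good if and only if both $F_1$ and $F_2$ are.
\end{observation}

\begin{proof}
(a) Any two members of such a submultiset $F$ are nested or disjoint, and none ends where another begins. So $F=L(\varphi_F)$. Let $D(g)$ consist, for each $\ell$, of the components of $\{\varphi_F\geq\ell\}$ that meet $\{g\geq\ell\}$. If $h$ is the pointwise maximum of $\G$, then $\bigcup_{g\in\G}D(g)=D(h)$. Each component of $\{h\geq\ell\}$ lies in one component of $\{\varphi_F\geq\ell\}$, so $|D(h)|\leq\norm h/2\leq\norm\G/2$.

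(b) Each $g\leq\varphi_{F_1\cup F_2}$ splits uniquely as $g_1+g_2$ with $g_i\leq\varphi_{F_i}$, and all jumps of first parts precede all jumps of second parts. So $\norm\G$ is additive over the two parts. Use $D(g)=D_1(g_1)\cup D_2(g_2)$ in one direction and $D_i(g)=D(g)\cap F_i$ in the other.
\end{proof}

\begin{lemma}\label{lem:repair}
Let $F$ be $C$-good, where $C$ is a positive integer, and let $\psi$ be a profile with $\norm{\varphi_F-\psi}\leq N$. Then $\psi$ has a $5C$-good decomposition $F'$ with $|F\sd F'|\leq5CN$.
\end{lemma}

\begin{proof}
Let $\delta=\varphi_F-\psi$. For a profile $g\leq\psi$ let $\hat g=\max(g+\delta,0)$. Then $\hat g\leq\varphi_F$ and $|\Delta\hat g|\leq|\Delta g|+|\Delta\delta|$. For a finite set $\G$ of profiles bounded by $\psi$ define
\[
U(\G)=\bigcup_{g\in\G\cup\{0\}}D(\hat g),\qquad\text{so that}\qquad|U(\G)|\leq C(\norm\G+N).
\]
Choose $\G_0$ to maximize the integer $|U(\G)|-2C\norm\G$, which is bounded from above, and let $X=U(\G_0)$. The maximum is nonnegative, as $\G=\emptyset$ shows. Hence $\norm{\G_0}\leq N$ and $|X|\leq2CN$. By maximality, every $\G$ satisfies
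\begin{equation}\label{eq:max}
|U(\G)\setminus X|=|U(\G\cup\G_0)|-|U(\G_0)|\leq2C\bigl(\norm{\G\cup\G_0}-\norm{\G_0}\bigr)\leq2C\norm\G.
\end{equation}
Since $X\supseteq D(\hat0)$, the function $\theta=\varphi_X-\delta$ is nonnegative. We let $F'=(F\setminus X)\cup L(\theta)$. This is a decomposition of $\psi$, and $|F\sd F'|\leq|X|+\norm\theta/2\leq2|X|+N/2\leq5CN$.

It remains to show that $F'$ is $5C$-good. For $g\leq\psi$ let $Y(g)=D(\hat g)\setminus X$ and $g'=\max(g-\varphi_{Y(g)},0)$. From $g+\delta\leq\varphi_{Y(g)}+\varphi_X$ we get $g'\leq\theta$. So we can assign to $g$ the multiset $Y(g)\cup D_\theta(g')$, where $D_\theta$ is the assignment for $L(\theta)$ from Observation~\ref{obs:good}(a). Its profile is at least $g$.

Fix $\G$. By~\eqref{eq:max}, the union of the $Y(g)$ over $g\in\G$ has at most $2C\norm\G$ members. Each member has two endpoints, so $\norm{\{g':g\in\G\}}\leq(1+4C)\norm\G$. Hence the union of the $D_\theta(g')$ has at most $(\frac12+2C)\norm\G$ members. The two bounds add up to at most $5C\norm\G$.
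\end{proof}

The set $\G_0$ can be found by a finite search. It satisfies $\norm{\G_0}\leq N$, and the assignments that we construct depend only on how the jumps of a profile are ordered relative to finitely many fixed points.

Each use of Lemma~\ref{lem:repair} makes the constant five times worse. The strategy below keeps a record of how often the lemma has been used in each part of $[0,1)$. It makes sure that only about a $10^{-j}$ fraction of the work is done where the lemma has been used $j$ times.

\begin{proof}[Proof of Theorem~\ref{thm:game}]
We call a copy of $[0,1)$ a \emph{full interval}. The game is divided into \emph{epochs}, numbered from $0$.

\heading{The state}
Some members of the current decomposition are distinguished as \emph{left posts} $[0,f_1),\ldots,[0,f_r)$ and \emph{right posts} $[e_1,1),\ldots,[e_{r'},1)$. With $f_0=0$ and $e_0=1$ they satisfy
\[
f_0<f_1\leq\dots\leq f_r<e_{r'}\leq\dots\leq e_1<e_0.
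\]
The posts partition $(0,1)$ into \emph{zones}, some of which may be empty. These are the \emph{left zones} $(f_{i-1},f_i]$, the \emph{center} $(f_r,e_{r'})$, and the \emph{right zones} $[e_i,e_{i-1})$. A left or right zone belongs to the post with the same index. Each zone has a \emph{level}, and a post has the level of its zone. The levels do not decrease from either end towards the center, and the level of the center is the number of the current epoch.

Every member of the decomposition other than a post is owned by one zone. Let $F_Z$ be the multiset owned by $Z$, and let $\rho_Z$ be its profile. A zone $Z$ also stores a counter $N_Z$ and a reference multiset $G_Z$. If $Z$ has level $j$, the following invariants hold.
\begin{enumerate}
\item All jumps of $\rho_Z$ in $(0,1)$ lie in $Z$. If $Z$ is a left zone then $\rho_Z(1^-)=0$, and if it is a right zone then $\rho_Z(0)=0$.
\item $G_Z$ is $5^j$-good, and all endpoints of its members lie in $Z$.
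\item $\norm{\rho_Z-\varphi_{G_Z}}\leq2N_Z$ and $|F_Z\sd G_Z|\leq21\cdot5^jN_Z$.
\end{enumerate}
In particular $\rho_Z(0)+\rho_Z(1^-)\leq2N_Z$. We use three operations on zones.

\emph{Merging.} To merge two neighboring zones, we unite their owned multisets, unite their reference multisets, add their counters and take the larger level. Invariant~2 is preserved by Observation~\ref{obs:good}(b), and the other two are clearly preserved.

\emph{Opening.} To open a zone $Z$ of level $j$, let $W$ consist of the members of $L(\rho_Z)$ that have $0$ or $1$ as an endpoint. Then $|W|\leq\rho_Z(0)+\rho_Z(1^-)\leq2N_Z$. The profile $\psi=\rho_Z-\varphi_W$ thus satisfies $\norm{\psi-\varphi_{G_Z}}\leq6N_Z$. Lemma~\ref{lem:repair}, applied to $G_Z$, gives a $5^{j+1}$-good decomposition $G'$ of $\psi$. We replace $F_Z$ by $W\cup G'$, at a cost of $\Oh(5^jN_Z)$.

The members of $W$ that are not full become posts. Their inner endpoints are jumps of $\rho_Z$, so they divide $Z$ into parts. The new left posts end before the new right posts begin, because a point where $\rho_Z$ attains its minimum on $[0,1)$ lies between them. If $[0,f)$ is a new post, then every member of $L(\rho_Z)$ containing $f$ also contains $0$, so $\psi(f)=0$. In the same way $\psi(e^-)=0$ for a new post $[e,1)$. Moreover, all jumps of $\psi$ lie in $Z$. Therefore each member of $G'$ has both endpoints in the same part.

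Each part becomes a zone of level $j+1$ with counter $0$. The members of $G'$ in that part form both its owned multiset and its reference multiset. If $Z$ was the center, epoch $j+1$ begins. The new center then also owns the full intervals of $W$. We denote their number by $s_{j+1}$ and set the counter of the center to $s_{j+1}$. The invariants hold by Observation~\ref{obs:good}(b).

The initial state is obtained by splitting $L(\varphi)$ in the same way, with $G'=L(\varphi)\setminus W$, with all levels equal to $0$, and with $s_0$ full intervals. This costs nothing, and Invariant~2 holds by Observation~\ref{obs:good}(a).

\emph{Refilling.} Let $Z$ be the center, $j$ its level, and $\mu$ the minimum of $\rho_Z$ on $[0,1)$. Then $\mu\leq N_Z$. To refill $Z$, we replace $F_Z$ by $\mu$ full intervals together with the decomposition of $\rho_Z-\mu\one_{[0,1)}$ that Lemma~\ref{lem:repair} yields from $G_Z$, with $N=4N_Z$. We do not change $G_Z$, $N_Z$ or the level. Afterwards $|F_Z\sd G_Z|\leq\mu+20\cdot5^jN_Z$, so the invariants hold and the cost is $\Oh(5^jN_Z)$.

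\heading{The strategy}
We describe the answer to a prefix request $[0,b)$ in epoch $j$. Suffix requests are treated symmetrically.

\emph{Step 1.} This step is executed only if $b>f_r$ and the center owns no full interval. Let $\mu$ be the minimum on $[0,1)$ of the profile of the center. If $\mu>s_j/10$ we refill the center, and otherwise we open it. It follows that $s_{j+1}\leq s_j/10$.

\emph{Step 2.} There are two cases, with $f_r$ referring to the state after Step~1.
\begin{itemize}
\item If $b\leq f_r$, take the first left post $[0,f_i)$ with $f_i\geq b$, and let $Z$ be its zone. Remove the post and add $[b,f_i)$, if nonempty, to $F_Z$. Let $Z'$ be the next zone towards the center. If $Z'$ has the same level as $Z$, merge them. Otherwise open $Z$, and merge its last part, which has no post, with $Z'$.
\item If $b>f_r$, we call the request \emph{crossing}. Remove a full interval from the center, and give $[b,1)$, if nonempty, to the zone containing $b$.
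\end{itemize}
Each addition of an interval to $F_Z$ and each removal of a full interval from $F_Z$ in these two cases is an \emph{event} at $Z$, and increments $N_Z$ at once. We also count the $s_j$ full intervals at the start of epoch $j$ as $s_j$ events at the center. The level of an event is the level of its zone at that moment. Events preserve the invariants, and the levels remain monotone.

We must check that a crossing request finds a full interval. This is clear unless Step~1 has just opened the center. In that case, by Invariants~1 and~2, the only members of the decomposition that contain the point $f_r$ are the full intervals of the new center. Since the request contains $f_r$, there is at least one.

\heading{Analysis}
We first bound the number of crossing requests.

\begin{claim}\label{clm:cross}
In epoch $j$ there are at most $2s_j$ crossing requests and at most $21$ refills.
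\end{claim}

\begin{proof}
Consider the sum of $\rho_Z(0)$ over the zones of level $j$. It equals $s_j$ when the epoch starts. No zone of level $j$ is opened before the epoch ends, and the zones created by opening a zone of a lower level have $\rho_Z(0)=0$. Merges, refills and uses of posts do not change the sum. A crossing suffix request does not increase it, and a crossing prefix request decreases it by one. So there are at most $s_j$ crossing prefix requests, and symmetrically at most $s_j$ crossing suffix requests. Between two refills, more than $s_j/10$ full intervals are removed by crossing requests.
\end{proof}

Let $a_j$ be the number of events of level $j$ that do not come from the use of a post. A crossing request in epoch $i$ causes at most two events, of levels at most $i$. By Claim~\ref{clm:cross},
\[
a_j\leq s_j+4\sum_{i\geq j}s_i\leq6s_0\cdot10^{-j}.
\]
Only these events increase $\rho_Z(0)$ or $\rho_Z(1^-)$. When zones of different levels are merged, the lower one has counter $0$, so the effect of an event never passes to another level. Hence the openings of zones of level $j$ create at most $2a_j$ posts in total, and these are all the posts of level $j+1$. Each post is used at most once. The number $n_j$ of all events of level $j$ therefore satisfies
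\[
n_0\leq m+6s_0,\qquad n_j\leq a_j+2a_{j-1}=\Oh(s_0\cdot10^{-j})\quad\text{for }j\geq1.
\]
The counters of all opened zones of level $j$ add up to at most $n_j$, so these openings cost $\Oh(5^jn_j)$. By Claim~\ref{clm:cross} the refills in epoch $j$ cost $\Oh(5^jn_j)$ as well. Apart from openings and refills, a request costs at most $2$. The total is
\[
2m+\Oh\Bigl(\sum_j5^jn_j\Bigr)=\Oh(m+s_0).
\]
This proves the theorem for $m>s_0$. If $m\leq s_0$, Step~1 is never executed and all levels remain $0$. Then nothing is opened or refilled, and the total is at most $2m$.
\end{proof}

\section{Unit interval recoloring problem}\label{sec:main}

We now prove the main result.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm for \textsc{Incremental Unit Interval Recoloring} that makes $\Oh(n\log(2+n/k))$ recolorings in total.
\end{theorem}

We prove a slightly more general statement, which also covers unknown $k$. Fix an integer $\lambda\geq128$. A \emph{node} is an interval $[i2^h\lambda,(i+1)2^h\lambda)$ with integers $i$ and $h\geq0$. Nodes with $h=0$ are \emph{leaves}, and every other node has its two halves as \emph{children}. For a node $u$ let $\capa(u)$ be the sum of $\capa(z)$ over the integers $z$ in the interior of $u$.

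\begin{lemma}\label{lem:main}
Suppose that we start from a $k$-colorable instance in which every leaf has capacity at least $32k$, and that we may choose its initial coloring. Then $m$ insertions that keep the instance $k$-colorable can be handled with
\[
\Oh\bigl(\lambda m+n\log(2+n/(\lambda k))\bigr)
\]
recolorings, where $n$ is the final number of intervals.
\end{lemma}

Theorem~\ref{thm:main} follows by starting from the empty instance with $\lambda=128$.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
In every cell we play the \textsc{Cell} game on the slack restricted to that cell, using the strategy of Theorem~\ref{thm:game}. The members of the current decompositions are called \emph{stretches}. The instance and the stretches together form a tiling. The algorithm colors a slight modification of this tiling, which provides the designated pieces for Lemma~\ref{lem:completion}.

\heading{Rests and workshops}
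A \emph{rest} at an integer $z$ is a unit interval $[x,x+1)$ containing $z$, together with a stretch containing $[z,x+1)$ and, if $x<z$, a stretch containing $[x,z)$. These stretches are its \emph{hosts}. No stretch hosts two rests. In our tiling the hosts are replaced by the rest and by what remains of them outside it. A rest is \emph{fresh} until Lemma~\ref{lem:completion} cuts it, and it is never cut twice. So a rest and the remains of its hosts make up at most four pieces. To \emph{dissolve} a rest is to replace these pieces by the hosts.

Every node is \emph{active} or \emph{retired}. All nodes are active initially, and a node is retired, permanently, only after its children. A \emph{workshop} is an active node with no active child. Every active node contains a workshop. For a cell $K$ let $v(K)$ be the smallest active node containing $K$. It exists because only finitely many nodes will be retired. Between insertions we keep the following invariant.
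\begin{equation}\label{eq:inv}
\text{Every workshop has capacity at least $32k$ and contains at least $10k$ fresh rests.}
\end{equation}

To \emph{reset} a workshop $u$, we dissolve its rests, restart the games in its cells from the nested decompositions, and create new rests as follows. Choose the parity for which the integers in the interior of $u$ have the larger total capacity. For each such integer $z$ of this parity take a unit interval $W$ that attains $\capa(z)$. The nested decompositions contain $\capa(z)$ stretches covering each of the at most two parts of $W$, and we use them to host $\capa(z)$ copies of $W$. This creates at least $\capa(u)/2$ rests. No rest ever crosses an end of a workshop: the rest was created inside an earlier workshop, all of whose proper descendants were already retired.

To \emph{rebuild} $u$, we reset it and apply Lemma~\ref{lem:completion} with $V=u$ and with the new rests designated. We will only do this when $\capa(u)\geq32k-3$. Then there are at least $14k$ new rests, at least $11k$ of them remain fresh, and $\Oh(k|u|)$ intervals are recolored.

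At the start we reset every leaf and take any coloring of the resulting tiling. This establishes~\eqref{eq:inv}.

\heading{The algorithm}
Let $I=[x,x+1)$ be the new interval, and let $z$ be the integer in it. We make two \emph{moves}. The first is the suffix request $[x,z)$ in the cell $[z-1,z)$, and is skipped if $x=z$. The second is the prefix request $[z,x+1)$ in the cell $[z,z+1)$.

Consider a move in a cell $K$, for which the player pays $d\geq1$. We dissolve the rests hosted by the stretches that the player removes. We then replace those stretches by the stretches that the player adds and by the requested interval. In the second move we also unite the two requested intervals into the piece $I$. Altogether the move replaces at most $4d+1$ pieces by pieces with the same profile. We apply Lemma~\ref{lem:completion}, where $V$ is $v(K)$ extended by one cell on each side, and the designated pieces are the fresh rests of some workshop contained in $v(K)$.

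There are enough of these rests. A cell hosts at most $k$ rests, so each move dissolves at most $k$, and the first move cuts at most $3k$. By~\eqref{eq:inv}, at least $5k$ fresh rests are available in both moves.

After the two moves we restore~\eqref{eq:inv}. As long as some workshop $u$ has $\capa(u)<32k$, we rebuild $u$ and retire it. If this turns its parent into a workshop, we rebuild the parent. Every node rebuilt here contains a node that was a workshop before the insertion, so its capacity is at least $32k-3$ by Observation~\ref{obs:cap}. Finally we rebuild every workshop with fewer than $10k$ fresh rests, and call this a \emph{shortage rebuild}. We output the colors of the intervals of the instance.

\heading{Analysis}
We first show that retired nodes are densely covered. Let $w$ be retired. Since $\capa(w)<32k$, at least $|w|-64\geq|w|/2$ integers $z$ in the interior of $w$ have $\capa(z)<k/2$. For each of them, more than $k/2$ intervals of the instance meet the cell $[z,z+1)$. An interval meets at most two cells, so at least $k|w|/8$ intervals meet $w$.

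It follows that $\lambda\leq|w|\leq8n/k$, so retired nodes have $\Oh(\log(2+n/(\lambda k)))$ different lengths. An interval meets at most two nodes of a given length. Hence only finitely many nodes are retired, and
\begin{equation}\label{eq:sum}
\sum_{w\text{ retired}}k|w|=\Oh\bigl(n\log(2+n/(\lambda k))\bigr).
\end{equation}
Retiring $w$ involves rebuilding $w$ and possibly its parent, which costs $\Oh(k|w|)$ recolorings. These costs are covered by~\eqref{eq:sum}.

A move in a cell $K$ with payment $d$ recolors $\Oh(d|v(K)|)$ intervals, and it cuts or dissolves $\Oh(d)$ rests. If such a rest lies in a workshop $u$, then $u\subseteq v(K)$. For a cut rest this holds by the choice of the designated pieces. For a dissolved rest we have $K\subseteq u$, and so $u=v(K)$. A shortage rebuild of $u$ costs $\Oh(k|u|)$, and at least $k$ fresh rests of $u$ have been lost in moves since $u$ was last reset. So we can pay for shortage rebuilds by charging $\Oh(|u|)$ to each lost rest. The total charge of a move is then still $\Oh(d|v(K)|)$.

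By Theorem~\ref{thm:game}, applied to each cell between consecutive restarts, the payments in all moves add up to $\Oh(m)$. So the moves for which $v(K)$ is a leaf are charged $\Oh(\lambda m)$ in total.

In any other move, $K$ lies in a retired child $w$ of $v(K)$, and the charge is $\Oh(d|w|)$. Fix $w$. When it was retired, all its games were restarted and its capacity was below $32k$. A later request in a cell of $w$ comes from an interval that contains an integer in the interior of $w$ or an endpoint of $w$. By Observation~\ref{obs:cap} there are at most $64k$ later intervals of the first kind, and clearly there are at most $2k$ of the second kind. By Theorem~\ref{thm:game}, the later payments in the cells of $w$ add up to $\Oh(k)$, regardless of further restarts. So the moves associated with $w$ are charged $\Oh(k|w|)$, and~\eqref{eq:sum} completes the proof.
\end{proof}

\begin{theorem}\label{thm:unknown}
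For unknown $k$ there is a deterministic algorithm that makes $\Oh(kn\log(2+n/k^2))$ recolorings in total.
\end{theorem}

\begin{proof}
Whenever an insertion is about to raise the chromatic number to $q$, we restart the algorithm of Lemma~\ref{lem:main} with $q$ colors and $\lambda=128q$. At this moment the slack is at least $1$ everywhere, so each leaf has capacity at least $\lambda-1\geq32q$. The restart recolors at most $n$ intervals. If $m_q$ insertions are handled with $q$ colors, the total is
\[
\sum_{q=1}^k\Oh\bigl(n+qm_q+n\log(2+n/q^2)\bigr).
\]
The bound follows from $\sum_qm_q=n$, from $\log(2+n/q^2)\leq\log(2+n/k^2)+2\log(k/q)$, and from $\sum_{q\leq k}\log(k/q)=\Oh(k)$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We call an instance \emph{$q$-rigid} if two of its intervals intersect exactly when their positions in the left-to-right order differ by less than $q$. Such an instance is $q$-colorable. Any $q$ consecutive intervals form a clique, so on every run of consecutive intervals a proper coloring with $q$ colors is periodic with period $q$. Let $\nu(i)$ be the exponent of the largest power of $2$ dividing $i$. Both lower bounds use the following lemma.

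\begin{lemma}\label{lem:merge}
Let $q\geq2$, $H\geq2$ and $b\geq1$ be integers. Suppose that a random $q$-rigid instance contains consecutive blocks $B_1,\ldots,B_{2^H-1}$, each of at least $bq$ intervals. The blocks are completed one at a time, in order of nondecreasing $\nu(i)$, by inserting their missing intervals. Suppose that $|B_i|$ is one of two fixed consecutive integers, chosen by a fair coin that is independent of everything presented before the turn of $B_i$. Then every algorithm that uses at most $q$ colors during this process makes at least $(H-1)bq2^H/8$ recolorings in expectation.
\end{lemma}

\begin{proof}
Let $h=\nu(i)\geq1$. Before the turn of $B_i$, the $2^h-1$ blocks on each side of it are complete. They form two runs, each colored periodically. Number the intervals of each run $1,2,\ldots$, going away from $B_i$. A residue class modulo $q$ contains at least $b(2^h-1)$ intervals of each run. The current coloring matches the $q$ classes on the left with the $q$ classes on the right, and this matching is independent of $|B_i|$.

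Once $B_i$ is complete, the left class $p$ and the right class $r$ have the same color if and only if $p+r-1+|B_i|\equiv0\pmod q$. For each matched pair this fails with probability at least $1/2$. In that case one of its two classes is recolored entirely. So the turn of $B_i$ costs at least $\frac q2\,b(2^h-1)\geq bq2^h/4$ recolorings in expectation. For each $h=1,\ldots,H-1$ there are $2^{H-h-1}$ indices $i$ with $\nu(i)=h$, and summing gives the bound.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $k\geq2$ and $n\geq8k$. For every randomized algorithm for \textsc{Incremental Unit Interval Recoloring} there is a sequence of $n$ insertions on which it makes $\Omega(n\log(n/k))$ recolorings in expectation.
\end{theorem}

\begin{proof}
Let $H=\lfloor\log_2(n/(2k))\rfloor\geq2$. For $i=1,\ldots,2^H-1$ choose $N_i\in\{2k-1,2k\}$ by an independent fair coin. Let $B_i$ consist of the unit intervals that begin at $2i+2t/N_i$ for $t=0,\ldots,N_i-1$. Consecutive left endpoints differ by $1/k$ or by $2/(2k-1)$. Both numbers lie in $[\frac1k,\frac1{k-1})$, so the instance is $k$-rigid. It has at most $n$ intervals, and we pad it at the end with isolated ones. Lemma~\ref{lem:merge} with $q=k$ and $b=1$ gives at least $(H-1)n/32$ recolorings in expectation, and some outcome of the coins attains this bound.
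\end{proof}

For unknown $k$ we repeat the argument for $\Omega(k)$ values of the chromatic number. This requires a nested sequence of rigid instances.

\begin{observation}\label{obs:thin}
Let $q\geq2$, and let $S$ be obtained by deleting intervals from a $(q+1)$-rigid instance $S'$. Suppose that any two deleted intervals have at least $q-1$ members of $S$ between them, and that no $q+1$ members of $S$ are consecutive in $S'$. Then $S$ is $q$-rigid.
\end{observation}

\begin{proof}
Two intervals at distance at most $q-1$ in $S$ have at most one deleted interval between them, so their distance in $S'$ is at most $q$. Two intervals at distance at least $q$ in $S$ have at least one deleted interval between them, so their distance in $S'$ is at least $q+1$.
\end{proof}

\begin{theorem}\label{thm:lowerunknown}
Let $k\geq2$ and $n\geq32k^2$. For every randomized algorithm for unknown $k$ there is a sequence of $n$ insertions, with final chromatic number $k$, on which it makes $\Omega(kn\log(n/k^2))$ recolorings in expectation.
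\end{theorem}

\begin{proof}
For $k<100$ this follows from the instance of Theorem~\ref{thm:lower}, so let $k\geq100$. Let $S_k$ be the $k$-rigid instance of the $n$ unit intervals that begin at $0,1/k,\ldots,(n-1)/k$. For $q=k-1,k-3,\ldots$, as long as $q\geq k/2$, we define $S_{q-1}\subseteq S_q\subseteq S_{q+1}$ as follows.

Number the members of $S_{q+1}$ by $0,\ldots,N-1$ from left to right. Let $M=q(q+1)$, and divide the numbers into consecutive groups of size $M$, the last of which may be incomplete. To obtain $S_q$, toss a fair coin for each group, and accordingly delete from the group either the multiples of $q$ or the multiples of $q+1$. To obtain $S_{q-1}$, delete from $S_{q+1}$ all multiples of $q$, all multiples of $q+1$, and all numbers congruent to $-1$ modulo $M$. Note that $S_{q-1}$ does not depend on any coins.

By Observation~\ref{obs:thin}, $S_q$ is $q$-rigid. To see that $S_{q-1}$ is $(q-1)$-rigid, consider the outcome in which $S_q$ omits the multiples of $q+1$ in every group. Then $S_q\setminus S_{q-1}$ consists of the numbers congruent to $q,2q,\ldots,q^2$ or $M-1$ modulo $M$. Within a group, two consecutive such numbers have exactly $q-2$ members of $S_{q-1}$ between them. Exactly $q-1$ members of the group precede the first such number, and none follows the last. So Observation~\ref{obs:thin} applies again.

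Passing from $S_{q+1}$ to $S_{q-1}$ deletes at most $\frac Nq+\frac N{q+1}+\frac NM+2=\frac{2N}q+2\leq\frac{6N}k$ intervals. Hence each of our instances has at least $(1-6/k)^{k/4+1}n\geq n/8$ intervals.

The adversary presents the smallest instance first, and then goes through the values of $q$ in increasing order. For each $q$ it extends $S_{q-1}$ to $S_q$, and then $S_q$ to $S_{q+1}$. Until $S_q$ is complete, the algorithm may use at most $q$ colors. Let $H=\lfloor\log_2(N/M)\rfloor$, which is at least $2$ because $N\geq n/8$ and $M\leq k^2$. The members of $S_q$ in the first $2^H-1$ groups form blocks of size $q^2$ or $q^2-1$, depending on the coin of the group. The adversary completes these blocks first, in the order prescribed by Lemma~\ref{lem:merge}. With $b=q-1$, the lemma gives at least
\[
\frac{(H-1)q(q-1)2^H}{8}=\Omega\bigl(n\log(n/k^2)\bigr)
\]
recolorings in expectation. There are $\Omega(k)$ values of $q$, and the theorem follows.
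\end{proof}

\end{document}
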